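\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ideg}{ideg}

\begin{document}

\title{Bounding sparse quotients and sparse roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12D05, 11T06, 13P05, 68W30}
\keywords{Sparse polynomial; Factorization; Frobenius; Valuation}

\begin{abstract}
We prove quasi-polynomial bounds for the number of terms in exact quotients and exact roots of sparse multivariate polynomials of polynomially bounded degree in fixed characteristic. For quotients and square roots, the exponents are optimal. Lifting the argument to the $2$-adic valuation, we obtain a quasi-polynomial bound over the integers for the cofactor of any factor of low individual degree, provided that the input has moderate coefficients. This answers a question of von zur Gathen and Kaltofen in these cases. It remains open for arbitrary factors.
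\end{abstract}

\maketitle

\section{Introduction}

Given a polynomial $f$ in $n$ variables with $s$ terms and degree at most $d$ in each variable, how many terms can a factor of $f$ have? The answer governs the output size of every algorithm that factors in the sparse representation. Von zur Gathen and Kaltofen \cite{GK85} observed that
\[
\prod_{i=1}^n (x_i^d-1)\Big/\prod_{i=1}^n(x_i-1)
\]
has $d^n=s^{\log_2 d}$ terms, and asked whether the growth is always at most quasi-polynomial in the size of the input. This fails if the characteristic $p$ may grow with the input: as Volkovich pointed out, $(x_1+\dots+x_n)^{p-1}$ divides $x_1^p+\dots+x_n^p$, see \cite{DO14}.

The best general upper bound is $s^{O(d^2\log n)}$, due to Bhargava, Saraf and Volkovich \cite{BSV20}. It is quasi-polynomial only for polylogarithmic $d$. For symmetric Newton polytopes, Bhargava, Hu and Shaaban \cite{BHS26} reduced the exponent to $O(d)$, and they constructed examples in characteristic zero with exponent $\Omega(d^{1/3}/\log d)$. Huang, Cao, Qiu and Gao \cite{HCQG26} gave bounds for exact roots, which are polynomial when the total degree is bounded. In all these upper bounds the exponent grows at least linearly with the degree. By Volkovich's example, this is unavoidable for factor bounds that ignore the field.

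In this article, we consider two problems in which the degree is allowed to be polynomially large. The first is to bound the \emph{exact quotient} $f/h$ of two sparse polynomials. The second is to bound an \emph{exact root} of a sparse polynomial, or more generally a polynomial solution of an equation of bounded degree with sparse coefficients. Our approach has three ingredients:
\begin{enumerate}
\item writing exponents in base $p$, which keeps high powers sparse,
\item separating monomials by their exponents modulo a power of $p$,
\item comparing the $2$-adic and the archimedean size of a coefficient.
\end{enumerate}

In characteristic $p$, and for $d<p^\ell$, we show that a quotient of two polynomials with at most $s$ terms has at most $s^{(p-1)\ell}$ terms (Theorem~\ref{thm:quotient}), and that the same holds for any exact root (Theorem~\ref{thm:root}). For fixed $p$ this is $s^{O(\log d)}$, the order of growth in the example of von zur Gathen and Kaltofen. A bound $s^{O(\log d)}$ also holds for all factors of a polynomial that is monic of bounded degree in one variable (Corollary~\ref{cor:monic}). Over the integers, we show that a quotient can only be dense if it has large coefficients (Theorem~\ref{thm:integer}), and we deduce a quasi-polynomial bound for cofactors of factors of low individual degree (Corollary~\ref{cor:cofactor}).

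We do not settle the question of von zur Gathen and Kaltofen in full, in any characteristic. We prove no such bound for a general factorization in which both factors are dense. In fixed characteristic, we reduce this remaining case to a question on greatest common divisors (Corollary~\ref{cor:gcd}).

\begin{convention}
We write $x=(x_1,\dots,x_n)$. For a polynomial $f=\sum_a f_ax^a$, we denote by $\supp f$ the set of all $a\in\NN^n$ with $f_a\neq0$, by $\|f\|$ its cardinality, and by $\ideg f$ the largest degree of $f$ in a single variable. For $S\subseteq\NN^n$ and $m\in\NN$, we distinguish the dilate $mS=\{ma\mid a\in S\}$ from the $m$-fold sumset $S^{(m)}=S+\dots+S$, where $S^{(0)}=\{0\}$.

Throughout Sections~\ref{sec:quotients} and~\ref{sec:factors}, $K$ is a field of characteristic $p>0$, $\ell$ is a positive integer and $q=p^\ell$. We write $\sigma(m)$ for the sum of the digits of $m$ in base $p$, so that $\sigma(q-1)=(p-1)\ell$.
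\end{convention}

\section{Bounding quotients and roots}\label{sec:quotients}

In this section we bound exact quotients and exact roots in characteristic $p$. We then show that the exponents for quotients and square roots cannot be improved. Both bounds rest on the following lemma.

\begin{lemma}\label{lem:frobenius}
Let $g,h\in K[x]$. Then:
\begin{enumerate}
\item $\|h^p\|=\|h\|$, and $\|h^m\|\leq\|h\|^{\sigma(m)}$ for all $m\geq1$.
\item If $\ideg g<q$, then $\|gh^q\|=\|g\|\cdot\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h^{p^i}=\sum_b h_b^{p^i}x^{p^ib}$, which has $\|h\|$ terms. If $m=\sum_i m_ip^i$ in base $p$, then $h^m=\prod_i(h^{p^i})^{m_i}$ is a product of $\sigma(m)$ such polynomials. This proves (1).

For (2), the exponents in the expansion of $gh^q$ are the vectors $a+qb$ with $a\in\supp g$ and $b\in\supp h$. They are pairwise distinct, because $a\in\{0,\dots,q-1\}^n$.
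\end{proof}

\begin{theorem}\label{thm:quotient}
Let $f=gh\neq0$ in $K[x]$ with $\ideg g<q$. Then
\[
\|g\|\leq\frac{\|f\|\cdot\|h^{q-1}\|}{\|h\|}\leq\|f\|\cdot\|h\|^{(p-1)\ell-1}.
\]
\end{theorem}

\begin{proof}
Since $gh^q=fh^{q-1}$, Lemma~\ref{lem:frobenius} gives
\[
\|g\|\cdot\|h\|=\|fh^{q-1}\|\leq\|f\|\cdot\|h^{q-1}\|\leq\|f\|\cdot\|h\|^{(p-1)\ell}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:root}
Let $f=g^k\neq0$ in $K[x]$ with $k\geq1$ and $\ideg g<q$. Then $\|g\|\leq\|f\|^{(p-1)\ell}$. If $k=2$ and $p$ is odd, then
\[
\|g\|\leq\|f\|^{(p-1)\ell/4+1/2}.
\]
\end{theorem}

\begin{proof}
Raising to the $p$-th power preserves the number of terms, so we may assume that $p\nmid k$. Choose $1\leq m<q$ and $j\geq0$ with $km=1+qj$. Then $f^m=g\cdot(g^j)^q$, and Lemma~\ref{lem:frobenius} gives
\[
\|g\|\cdot\|g^j\|=\|f^m\|\leq\|f\|^{\sigma(m)}.
\]
The first claim follows, as $\sigma(m)\leq(p-1)\ell$. For $k=2$ we have $j=1$ and $m=(q+1)/2$. The lowest digit of $m$ is $(p+1)/2$ and its other $\ell-1$ digits are $(p-1)/2$. Hence $\sigma(m)=(p-1)\ell/2+1$.
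\end{proof}

\begin{example}[optimality]\label{ex:optimal}
We extend Volkovich's example to prime powers. Let $L=x_1+\dots+x_n$. For $0\leq m<p$, no multinomial coefficient in $L^m$ is divisible by $p$. Applying Lemma~\ref{lem:frobenius}(2) digit by digit, we obtain for every $m=\sum_i m_ip^i$
\[
\|L^m\|=\prod_i\binom{n+m_i-1}{m_i}.
\]
For fixed $m$ and $n\to\infty$, this has order $n^{\sigma(m)}$.

Taking $f=L^q$, $h=L$ and $g=L^{q-1}$ yields equality in the first bound of Theorem~\ref{thm:quotient}. Here $\|f\|=\|h\|=n$, while $\|g\|$ has order $n^{(p-1)\ell}$.

For odd $p$, take $g=L^{(q+1)/2}$ and $f=L^{q+1}$. Then $\|f\|=n^2$, while $\|g\|$ has order $n^{(p-1)\ell/2+1}$. Thus the exponents for quotients and for square roots are optimal for all admissible $p$ and $\ell$.
\end{example}

\section{Bounding factors}\label{sec:factors}

In this section we drop the assumption that the cofactor is sparse. We first bound polynomial solutions of sparse equations of bounded degree, and apply this to monic polynomials. Afterwards, we show what the method yields for an arbitrary factorization.

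The following proof passes to an additive equation and iterates it. This device comes from the theory of algebraic power series over finite fields \cite{CKMR80}.

\begin{proposition}\label{prop:equation}
Let $u\in K[x]$ with $\ideg u<q$ satisfy
\[
a_ru^r+\dots+a_1u+a_0=0,
\]
where $r\geq1$, $a_r\neq0$, and all $a_i\in K[x]$ are supported in a finite set $S$. Set $M=1+p+\dots+p^r$. Then
\[
\|u\|\leq|S|^{M(1+(p-1)(\ell+r))}.
\]
\end{proposition}

\begin{proof}
We may assume that $u\neq0$. For every $j\geq0$ there is an identity
\[
(a_ru)^j=\sum_{i=0}^{r-1}a_{j,i}u^i\qquad\text{with }\supp a_{j,i}\subseteq S^{(j)}.
\]
This is clear for $j=0$. To pass from $j$ to $j+1$, multiply by $a_ru$ and replace $a_ru^r$ by $-\sum_{i<r}a_iu^i$.

The $r+1$ non-zero vectors $A_j=(a_{p^j,i})_{0\leq i<r}$, $0\leq j\leq r$, are linearly dependent over $K(x)$. Let $J$ index a minimal dependent subset. By Cramer's rule, $\sum_{j\in J}m_jA_j=0$, where $m_j\neq0$ is up to sign a maximal minor of the vectors $A_i$ with $i\in J\setminus\{j\}$. Setting $c_j=m_ja_r^{p^j}$, we obtain
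\[
\sum_{j\in J}c_ju^{p^j}=0,\qquad\supp c_j\subseteq T:=S^{(\sum_{i\in J}p^i)},\qquad|T|\leq|S|^M.
\]
Let $v=u^{p^{\min J}}$. Then $\|v\|=\|u\|$, and the relation takes the form
\begin{equation}\label{eq:additive}
cv=\sum_{j=1}^r b_jv^{p^j},
\end{equation}
where $c\neq0$ and all of $c,b_1,\dots,b_r$ are supported in $T$.

For $t\geq0$, put $e_t=1+p+\dots+p^{t-1}$ and $T_t=T+pT+\dots+p^{t-1}T$, with $e_0=0$ and $T_0=\{0\}$. We claim that
\begin{equation}\label{eq:iterate}
c^{e_t}v=\sum_{j=0}^{r-1}b_{t,j}v^{p^{t+j}}\qquad\text{with }\supp b_{t,j}\subseteq T_t.
\end{equation}
For $t=0$, take $b_{0,0}=1$ and all other coefficients zero. Given \eqref{eq:iterate} for $t$, multiply it by $c^{p^t}$ and eliminate $c^{p^t}v^{p^t}$ using the $p^t$-th power of \eqref{eq:additive}. This gives \eqref{eq:iterate} for $t+1$, with
\[
b_{t+1,j-1}=b_{t,0}\,b_j^{p^t}+c^{p^t}b_{t,j}\qquad(1\leq j\leq r),
\]
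where $b_{t,r}=0$. These polynomials are supported in $T_t+p^tT=T_{t+1}$.

Now let $t=\ell+r$ and $Q=p^t=1+(p-1)e_t$, so that $\ideg v<Q$. Multiplying \eqref{eq:iterate} by $c^{1+(p-2)e_t}$ yields
\[
c^Qv=\sum_{j=0}^{r-1}c\,(c^{e_t})^{p-2}\,b_{t,j}\,(v^{p^j})^Q.
\]
By the proof of Lemma~\ref{lem:frobenius}(2), the exponents on the left occupy exactly $\|v\|$ residue classes modulo $Q\ZZ^n$. Since $c^{e_t}=\prod_{i<t}c^{p^i}$ is supported in $T_t$, every exponent on the right is congruent to an element of $T+T_t^{(p-1)}$. Hence $\|v\|\leq|T|^{1+(p-1)t}$.
\end{proof}

\begin{corollary}\label{cor:monic}
For every $e\geq1$ there is a constant $C=C(p,e)$ with the following property. If $f\in K[x]$ is monic of degree $e$ in $x_n$ and $\ideg f<q$, then every factor $g$ of $f$ satisfies
\[
\|g\|\leq(e+1)\,\|f\|^{C\ell}.
\]
\end{corollary}

\begin{proof}
View $f$ and $g$ as polynomials in $x_n$ over $R=K[x_1,\dots,x_{n-1}]$. After scaling, $g$ is monic, say of degree $m$. Let $S_0$ be the union of the supports of the coefficients of $f$. Then $0\in S_0$ and $|S_0|\leq\|f\|$.

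Let $\rho_1,\dots,\rho_e$ be the roots of $f$, listed with multiplicity. Up to sign, a coefficient $u\in R$ of $g$ is an elementary symmetric function $E$ of $m$ of these roots. Hence $\pm u$ is a root of
\[
\prod_{|I|=m}\bigl(Y-E(\rho_i\mid i\in I)\bigr),
\]
which is monic of degree $r=\binom em\leq2^e$. Its coefficients are symmetric in the $\rho_i$ and have degree at most $r$ in each of them. They are therefore polynomials of total degree at most $r$ in the coefficients of $f$, and so they are supported in $S_0^{(r)}$. Now apply Proposition~\ref{prop:equation} to each of the at most $e+1$ coefficients of $g$.
\end{proof}

\begin{remark}[comparison with characteristic zero]
In characteristic zero, Fuchs, Mantova and Zannier \cite{FMZ18} bound the number of terms of a polynomial solution of a monic equation solely in terms of the degree of the equation and the number of terms of its coefficients. No such bound exists in odd characteristic $p$. Indeed, for $n=2$ the square in Example~\ref{ex:optimal} has four terms, while its root has arbitrarily many as $\ell$ grows.
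\end{remark}

We conclude the section with arbitrary factorizations. The identity in the next proof is a multivariate form of the equation underlying Niederreiter's factoring algorithm \cite{Nie93}.

\begin{proposition}\label{prop:logderivative}
Let $f=gh\neq0$ in $K[x]$ with $\ideg f<q$. Then for every $i$
\[
\Bigl\|h\,\frac{\partial g}{\partial x_i}\Bigr\|\leq\|f\|^{(p-1)\ell}.
\]
\end{proposition}

\begin{proof}
Let $\theta=x_i\,\partial/\partial x_i$ and $y=h\,\theta g$. It suffices to bound $\|y\|$.

For a polynomial $G$ with indeterminate coefficients over $\ZZ$, we have $qG^{q-1}\theta G=\theta(G^q)$. Hence the coefficient of $x^{qa}$ in $G^{q-1}\theta G$ is $a_i$ times the coefficient of $x^{qa}$ in $G^q$. Specializing $G$ to $g$, we see that the terms of $g^{q-1}\theta g$ with exponent in $q\NN^n$ add up to
\[
\sum_a a_ig_a^qx^{qa}=(\theta g)^q.
\]
Since $yf^{q-1}=h^q\cdot g^{q-1}\theta g$, the terms of $yf^{q-1}$ with exponent in $q\NN^n$ add up to $y^q$.

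Consequently, every $a\in\supp y$ satisfies $qa=a'+c$ for some $a'\in\supp y$ and $c\in\supp f^{q-1}$. As $\ideg y<q$, the vector $a$ is obtained from $c/q$ by rounding up each coordinate. Thus $\|y\|\leq\|f^{q-1}\|$, and Lemma~\ref{lem:frobenius}(1) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:gcd}
Let $K$ be perfect, let $f\in K[x]$ be non-zero with $\ideg f<q$, and let $g$ be an irreducible factor of $f$. Then there is a non-zero $y\in K[x]$ with $\ideg y<q$ and $\|y\|\leq\|f\|^{(p-1)\ell}$ such that, up to a constant,
\[
g=f/\gcd(f,y).
\]
\end{corollary}

\begin{proof}
Since $K$ is perfect and $g$ is not a $p$-th power, some partial derivative $g'$ of $g$ is non-zero. For degree reasons it is coprime to $g$. Write $f=gh$ and take $y=hg'$. Then $\gcd(f,y)=h$.
\end{proof}

Together with Theorem~\ref{thm:quotient}, this shows that in fixed characteristic a quasi-polynomial bound for the greatest common divisor of two sparse polynomials would give one for every irreducible factor.

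\section{Bounding integer quotients}\label{sec:integers}

In this section we transfer Theorem~\ref{thm:quotient} to the integers. This takes two steps. First we show that few coefficients of a quotient have small $2$-adic valuation. Then we bound the absolute values of the coefficients, which limits the valuation of those that are non-zero.

The first step expands in powers of the difference between $h^2$ and its Frobenius lift, as in Dwork's theory, see for instance \cite{BV21}.

\begin{theorem}\label{thm:integer}
Let $f=gh\neq0$ in $\ZZ[x]$, and let $\ell,k\geq1$ with $\ideg g<2^\ell$. Then at most
\[
\|f\|\cdot\|h\|^{(\ell+1)k-1}
\]
coefficients of $g$ are not divisible by $2^k$. In particular, this number bounds $\|g\|$ if all coefficients of $g$ have absolute value less than $2^k$.
\end{theorem}

\begin{proof}
Dividing $h$ and $f$ by a power of $2$, we may assume that $h$ has an odd coefficient. Let $q=2^\ell$, $B=\supp h$ and $t=|B|$. Write $x^m$ for $(x_1^m,\dots,x_n^m)$, and set
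\[
u=\prod_{i=0}^{\ell-1}h(x^{2^i}),\qquad H=h(x^q).
\]
From $h(x)^2\equiv h(x^2)\pmod2$ we get $hu\equiv H\pmod2$. Hence $H-hu=2r$ for some $r\in\ZZ[x]$.

The set $\Sigma=B+B+2B+\dots+2^{\ell-1}B$ has at most $t^{\ell+1}$ elements and contains $\supp(hu)$. It also contains $\supp H=qB$, because $q=1+1+2+\dots+2^{\ell-1}$. Therefore it contains $\supp r$, and
\[
P=\sum_{j=0}^{k-1}(2r)^jH^{k-1-j}
\]
is supported in $\Sigma^{(k-1)}$. Since $huP=(H-2r)P=H^k-(2r)^k$, we obtain
\[
gH^k\equiv fuP\pmod{2^k},\qquad\|fuP\|\leq\|f\|\cdot t^\ell\cdot t^{(\ell+1)(k-1)}.
\]

As $\FF_2[x]$ is a domain, $H^k$ has an odd coefficient, say at the exponent $qc$. All exponents of $H^k$ lie in $q\NN^n$, and $\ideg g<q$. So for $a\in\supp g$ the coefficient of $x^{a+qc}$ in $gH^k$ is an odd multiple of $g_a$. If $2^k\nmid g_a$, it follows that $a+qc\in\supp(fuP)$.
\end{proof}

\begin{example}[coefficients $0$ and $\pm1$]
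For $k=1$, the theorem gives $\|g\|\leq\|f\|\cdot\|h\|^\ell$ whenever $g$ has coefficients in $\{0,\pm1\}$, whatever the coefficients of $f$ and $h$. In the example of von zur Gathen and Kaltofen with $d=2^\ell$ we have $\|f\|=\|h\|=2^n$ and $\|g\|=\|h\|^\ell$. Thus the bound is attained up to the factor $\|f\|$.
\end{example}

For the second step, let $N(F)$ denote the maximum of $|F|$ on the torus $|x_1|=\dots=|x_n|=1$, and let $|F|_1$ denote the sum of the absolute values of the coefficients of $F$. Every coefficient satisfies $|F_a|\leq N(F)\leq|F|_1$. We use the familiar device of passing to the sparser of two extreme coefficients. For other bounds on the coefficients of cofactors, see \cite{NS23}.

\begin{lemma}\label{lem:archimedean}
Let $f=gh\neq0$ in $\ZZ[x]$ with $\ideg f\leq d$ and $\ideg h\leq e$. Then
\[
N(g)\leq(d+1)^{(e+1)\log_2\|h\|}\,N(f).
\]
\end{lemma}

\begin{proof}
We begin with one variable $z$. Let $\gamma=(z-\alpha)a$ in $\CC[z]$ have degree at most $d$. If $|\alpha|\leq1$, we use $a_j=\sum_{i>j}\gamma_i\alpha^{i-j-1}$. If $|\alpha|>1$, we use $\alpha a_j=-\sum_{i\leq j}\gamma_i\alpha^{i-j}$. In both cases
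\[
\max(1,|\alpha|)\,|a|_1\leq(d+1)\,|\gamma|_1.
\]
Now let $b\in\CC[z]$ be non-zero of degree at most $e$, and let $b_*$ be its highest or its lowest non-zero coefficient. Then $|b_*|$ is at most the absolute value of the leading coefficient times $\prod\max(1,|\alpha|)$, taken over the roots $\alpha$ of $b$. Removing one root at a time, we find for $\deg(ab)\leq d$ that
\begin{equation}\label{eq:univariate}
|b_*|\,N(a)\leq(d+1)^e\,|ab|_1\leq(d+1)^{e+1}N(ab).
\end{equation}

Suppose that $h$ has more than one term. Then some variable $x_i$ occurs in $h$ with two different exponents. Of the highest and the lowest non-zero coefficient of $h$ with respect to $x_i$, one has at most $\|h\|/2$ terms. Call it $h_*$. Fix the other variables on the unit circle and apply \eqref{eq:univariate} at every point where $h_*$ does not vanish. This gives
\[
N(gh_*)\leq(d+1)^{e+1}N(gh).
\]
The pair $(g,h_*)$ again satisfies the degree hypotheses. After at most $\log_2\|h\|$ such steps, $h$ has been replaced by a single term with a non-zero integer coefficient, and the claim follows.
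\end{proof}

\begin{theorem}\label{thm:lowdegree}
Let $f=gh\neq0$ in $\ZZ[x]$ with $\ideg f<2^\ell$, $\ell\geq1$, and $\ideg h\leq e$. Then $\|g\|\leq\|f\|\cdot\|h\|^{(\ell+1)k-1}$, where
\[
k=1+\bigl\lfloor\log_2|f|_1+(e+1)\,\ell\log_2\|h\|\bigr\rfloor.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:archimedean} with $d=2^\ell-1$, every coefficient of $g$ has absolute value less than $2^k$. Now apply Theorem~\ref{thm:integer}.
\end{proof}

The sparsity of $h$ need not be assumed, thanks to the following result. It places no condition on the degree of $f$.

\begin{theorem}[{\cite[Theorem 4.1]{BSV20}, in the form of \cite[Theorem 2.34]{BKRS26}}]\label{thm:bsv}
Let $f$ be a non-zero polynomial in $n\geq2$ variables over a field, and let $h$ be a factor of $f$ with $\ideg h\leq e$. Then $\|h\|\leq\|f\|^{O(e^2\log n)}$.
\end{theorem}

\begin{corollary}\label{cor:cofactor}
Let $f\in\ZZ[x]$ have $s\geq2$ terms in $n\geq2$ variables, with $\ideg f\leq d$ and $|f|_1\leq A$, where $d\geq2$. Let $h$ be a factor of $f$ with $\ideg h\leq e$, where $e\geq1$. Then
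\[
\log\|f/h\|=O\bigl(e^2\log n\,\log s\,\log d\cdot(\log A+e^3\log n\,\log s\,\log d)\bigr).
\]
In particular, $\|f/h\|$ is quasi-polynomial in $nsd$ whenever $e$ and $\log A$ are polylogarithmic in $nsd$.
\end{corollary}

\begin{proof}
By Gauss's lemma, we may scale $h$ so that both $h$ and $f/h$ have integer coefficients. Theorem~\ref{thm:bsv} gives $\log\|h\|=O(e^2\log n\log s)$. Insert this into Theorem~\ref{thm:lowdegree} with $\ell=O(\log d)$.
\end{proof}

\begin{remark}[comparison with existing bounds]
Theorem~\ref{thm:bsv} controls the factor of low degree. Applied to the cofactor, it only gives the exponent $O(d^2\log n)$. Corollary~\ref{cor:cofactor} replaces $d^2$ by a power of $\log d$, at the price of a dependence on the coefficients of $f$. We do not know whether this dependence can be removed.
\end{remark}

\begin{thebibliography}{CKMR80}

\bibitem[BHS26]{BHS26}
V.~Bhargava, I.~Hu and A.~Shaaban, \emph{On sparsity gaps in symmetric polynomial factors}, arXiv:2612.07697, 2026.

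\bibitem[BKRS26]{BKRS26}
S.~Bhattacharjee, R.~Kothary, S.~S.~Rai and S.~Saraf, \emph{Deterministic algorithms for low individual degree factors of sparse polynomials}, arXiv:2606.27293, 2026.

\bibitem[BSV20]{BSV20}
V.~Bhargava, S.~Saraf and I.~Volkovich, \emph{Deterministic factorization of sparse polynomials with bounded individual degree}, J. ACM 67 (2020), Article 8.

\bibitem[BV21]{BV21}
F.~Beukers and M.~Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021), 8807--8844.

\bibitem[CKMR80]{CKMR80}
G.~Christol, T.~Kamae, M.~Mend\`es France and G.~Rauzy, \emph{Suites alg\'ebriques, automates et substitutions}, Bull. Soc. Math. France 108 (1980), 401--419.

\bibitem[DO14]{DO14}
Z.~Dvir and R.~Oliveira, \emph{Factors of sparse polynomials are sparse} (withdrawn; the withdrawal notice records Volkovich's example), ECCC Report TR14-056, Revision 1, 2014.

\bibitem[FMZ18]{FMZ18}
C.~Fuchs, V.~Mantova and U.~Zannier, \emph{On fewnomials, integral points, and a toric version of Bertini's theorem}, J. Amer. Math. Soc. 31 (2018), 107--134.

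\bibitem[GK85]{GK85}
J.~von zur Gathen and E.~Kaltofen, \emph{Factoring sparse multivariate polynomials}, J. Comput. System Sci. 31 (1985), 265--287.

\bibitem[HCQG26]{HCQG26}
Q.-L.~Huang, Y.~Cao, R.~Qiu and X.-S.~Gao, \emph{Deterministic polynomial-time exact-root computation for sparse polynomials with bounded total degree}, arXiv:2607.02364, 2026.

\bibitem[Nie93]{Nie93}
H.~Niederreiter, \emph{A new efficient factorization algorithm for polynomials over small finite fields}, Appl. Algebra Engrg. Comm. Comput. 4 (1993), 81--87.

\bibitem[NS23]{NS23}
I.~Nahshon and A.~Shpilka, \emph{A new bound on cofactors of sparse polynomials}, arXiv:2308.03885, 2023.

\end{thebibliography}

\end{document}
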